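\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=blue, urlcolor=blue, linkcolor=blue]{hyperref}

\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the stability of syzygy bundles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in every characteristic, that the syzygy bundle of $L^d$ is slope stable for every ample line bundle $L$ on an abelian variety and every $d\geq 2$. This recovers the semistability theorem of Caucci--Lahoz, without moduli spaces or degenerations.
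\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. A globally generated ample line bundle $L$ on $X$ determines a vector bundle $M_L$, called its \emph{syzygy bundle}, through the exact sequence
\[
0\to M_L\to H^0(X,L)\otimes\cO_X\xrightarrow{ev} L\to 0 .
\]
Among the cases in which $M_L$ is known to be slope stable with respect to $L$ are the following:
\begin{enumerate}[\rm (1)]
\item $X$ is a curve of genus $g\geq 1$ and $\deg L\geq 2g+1$, by Ein--Lazarsfeld \cite{EL};
\item $X$ is a complex abelian surface and $h^0(X,L)\geq 7$, by Camere \cite{Ca};
\item $L$ is a sufficiently high power of an ample line bundle. Ein--Lazarsfeld--Mustopa \cite{ELM} proved this for surfaces and conjectured it in general, and Rekuski \cite{Re} proved their conjecture.
\end{enumerate}

For a polarized abelian variety $(X,L)$, Caucci and Lahoz \cite[Theorem~1.1]{CL} showed that $M_{L^d}$ is Gieseker semistable for \emph{all} $d\geq 2$ (in this range $L^d$ is globally generated). They first treat simple abelian varieties, following a method of Coand\u{a} \cite{Co} based on a vanishing theorem of Green \cite{Gr}. They then reach the general case by degeneration. This second step needs the projectivity of relative moduli spaces of semistable sheaves, an analysis of the limit sheaf, and the density of simple abelian varieties in moduli, which in positive characteristic is deduced from Chai's theorem on ordinary isogeny classes.

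The purpose of this note is to replace the whole second step with one elementary lemma. The resulting argument gives slope stability directly.

\begin{theorem}\label{thm:main}
Let $L$ be an ample line bundle on an abelian variety $X$ over an algebraically closed field of any characteristic. For every $d\geq 2$, the bundle $M_{L^d}$ is slope stable with respect to $L$. In particular, it is Gieseker stable, hence Gieseker semistable.
\end{theorem}

\begin{remark}[Stability and semistability]
The last assertion follows formally from the first (see \cite[Lemma~1.2.13]{HL}). Jiang and Ren, who work in characteristic $0$, have already noted that the theorem of \cite{CL} can be upgraded to slope stability by a further result of Rekuski (see the remark at the end of \cite[\S5]{JR}). Our contribution is therefore the proof.
\end{remark}

Here is the idea. Take a destabilizing subsheaf $F\subset M_{L^d}$ of minimal rank, and let $N=(\det F)^\vee$. Comparing a lower and an upper bound for $h^0(X,N)$ gives a contradiction if $N$ is ample, and also if $\rk F+1\leq\frac12h^0(X,L^d)$. If $N$ is not ample, the sections of $L^d$ in a general fibre of $F$ vanish along a translate of a non-zero abelian subvariety. We use this to project $F$, inside $M_{L^d}$, into a space of sections of at most half the dimension. By minimality the projection is injective, so the second condition holds.

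The two bounds are not new, although we prove both. The lower one (Lemma~\ref{lem:lower}) is a special case of Green's theorem \cite[Theorem~3.a.1]{Gr}, with the usual argument by general points. The upper one (Lemma~\ref{lem:upper}) is the computation in the proof of \cite[Theorem~1.5]{CL}. The projection (Lemma~\ref{lem:half}) comes from the classical descent of line bundles along isogenies (cf.\ \cite[\S23]{Mu}). What we add is its use to bound the rank of $F$.

\subsection*{Notation}
Points are closed points, $E(x)$ is the fibre of a sheaf $E$ at $x$, and $t_x$ is the translation by $x$. For a line bundle $N$ on an abelian variety, $K(N)$ is the closed subgroup $\{x \mid t_x^*N\cong N\}$, with its reduced structure.

\section{Slope stability of syzygy bundles}

From now on $X$, $L$ and $d$ are as in Theorem~\ref{thm:main}, and $g=\dim X\geq1$. We set
\[
A=L^d,\qquad V=H^0(X,A),\qquad n=\dim V,\qquad M=M_A .
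\]
Thus $M(x)\subset V$ is the space of sections vanishing at $x$. We compute slopes with respect to $A$, which only multiplies them by $d^{g-1}$. So $\mu(F)=(c_1(F)\cdot A^{g-1})/\rk F$, and
\[
\mu(M)=-\frac{(A^g)}{n-1}.
\]
We will use three textbook results, all valid in any characteristic.
\begin{enumerate}[\rm (a)]
\item An effective line bundle $B$ on an abelian variety of dimension $e$ is ample if and only if $K(B)$ is finite. Every ample $B$ has $h^0(B)=(B^e)/e!>0$. See \cite[\S6, Application~1, and \S16]{Mu}.
\item If $N$ is a nef line bundle on $X$ and $1\leq c\leq g$, one has the Hodge-type inequality \cite[1.6.3(i) and Remark~1.6.5]{La}
\[
\frac{(N^c\cdot A^{g-c})}{(A^g)}\leq\left(\frac{(N\cdot A^{g-1})}{(A^g)}\right)^{c}.
\]
\item If $H\subset X$ is a finite subgroup scheme, pull back is an exact equivalence from coherent sheaves on $X/H$ to $H$-equivariant coherent sheaves on $X$, under which vector bundles correspond to vector bundles \cite[\S12, Theorem~1]{Mu}.
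\end{enumerate}

\subsection{Sections of the determinant}

Given a subsheaf $F\subseteq M$ of rank $r>0$, let $X_F\subseteq X$ be the dense open set where $M/F$ is locally free. For $x\in X_F$, the fibre $F(x)\subseteq M(x)$ is an $r$-dimensional space of sections of $A$ vanishing at $x$.

\begin{lemma}\label{lem:lower}
The line bundle $N=(\Lambda^rF)^\vee$ satisfies $h^0(X,N)\geq r+1$.
\end{lemma}

\begin{proof}
Fix $x_0\in X_F$ and take general points $x_1,\dots,x_r\in X_F$. Evaluation at these $r$ points is a linear map $V\to k^r$ that restricts to an isomorphism on $F(x_0)$. The determinant of the induced morphism
\[
F\hookrightarrow V\otimes\cO_X\to\cO_X^{\oplus r}
\]
is therefore a section of $N$ that is non-zero at $x_0$. It vanishes at each of $x_1,\dots,x_r$, because the $j$-th coordinate of $V\to k^r$ is zero on $F(x_j)$. A line bundle with a non-zero section vanishing at $r$ general points has at least $r+1$ independent sections.
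\end{proof}

\begin{lemma}\label{lem:upper}
Let $N$ be a line bundle with $h^0(X,N)\geq2$, and put $\lambda=(N\cdot A^{g-1})/(A^g)>0$. There is an abelian subvariety $Z\subset X$, of codimension $c\geq1$, such that $N$ and all its sections are pulled back from $X/Z$, and
\[
h^0(X,N)\leq\binom gc\,\frac{\lambda^c\,n}{d^{\,g-c}} .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the identity component of $K(N)$, let $q\colon X\to X/Z$ be the quotient, and choose $D\in|N|$. For every $x$, the line bundle $(t_x^*N)|_Z$ is translation invariant, hence numerically trivial, so its non-zero sections have no zeros. Thus each fibre of $q$ is either contained in $D$ or disjoint from it. As $q$ is smooth with irreducible fibres, $D=q^*\overline D$ for an effective divisor $\overline D$. Put $\overline N=\cO_{X/Z}(\overline D)$. Then $N\cong q^*\overline N$ and $H^0(X,N)=q^*H^0(X/Z,\overline N)$; in particular $c\geq1$. Since $q^{-1}K(\overline N)\subseteq K(N)$, the group $K(\overline N)$ is finite. So $\overline N$ is ample and $N$ is nef.

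By the projection formula and (a),
\[
(N^c\cdot A^{g-c})=(\overline N^{\,c})\cdot d^{\,g-c}\,(L^{g-c}\cdot Z)\geq c!\,h^0(X,N)\cdot d^{\,g-c}\,(g-c)!\,.
\]
By (b), the left-hand side is at most $\lambda^c(A^g)=\lambda^c\,g!\,n$.
\end{proof}

\subsection{Halving the space of sections}

The next lemma takes the place of the degeneration.

\begin{lemma}\label{lem:half}
Let $Z\subseteq X$ be a non-zero abelian subvariety and $U\subseteq V$ a non-zero subspace. There is a non-zero linear map $u\colon U\to V$, of rank at most $n/2$, such that for all $s\in U$ and $x\in X$
\[
s|_{x+Z}=0\quad\Longrightarrow\quad u(s)(x)=0 .
\]
\end{lemma}

When $d$ is invertible in $k$, the map $u$ is just a projection onto an eigenspace of the translation by a point of order $d$ of $Z$. We phrase the proof so that it covers every characteristic.

\begin{proof}
First we find a non-trivial finite subgroup scheme $H\subset Z$ such that $A$ descends to $X/H$.
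\begin{itemize}
\item If $d$ is invertible in $k$, let $H$ be generated by a point $z\in Z$ of order $d$. The theorem of the square gives $t_z^*A\cong A$, so $t_z$ lifts to $A$. The $d$-th power of a lift is a scalar, which we make equal to $1$ by rescaling the lift. Then $A$ descends by (c).
\item If $p=\operatorname{char}k$ divides $d$, let $H$ be the kernel of the relative Frobenius of $Z$. Being a $p$-th power, $A$ is a pull back under the relative Frobenius $X\to X^{(p)}$, and this morphism factors through $X/H$.
\end{itemize}
Write $\pi\colon X\to X'=X/H$ and $A=\pi^*A'$. Since $X\times_{X'}X\cong H\times X$, the bundle $\pi_*\cO_X$ corresponds under (c) to $R\otimes\cO_X$, where $R=H^0(H,\cO_H)$ is the regular representation. Representations of $H$ are modules over the commutative algebra $R^\vee$, so $R$ has a full flag of subrepresentations. Hence $E:=\pi_*A=A'\otimes\pi_*\cO_X$ has a filtration by subbundles
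\[
0=E_0\subset E_1\subset\dots\subset E_{\deg\pi}=E
\]
whose quotients $B_i=E_i/E_{i-1}$ are line bundles with $\pi^*B_i\cong A$. They are ample, and by (a) we have $h^0(X',B_i)=n/\deg\pi\leq n/2$.

Identify $V$ with $H^0(X',E)$, let $i\geq1$ be the least index with $U\subseteq H^0(X',E_i)$, and define
\[
u\colon U\hookrightarrow H^0(X',E_i)\to H^0(X',B_i)\overset{\pi^*}{\hookrightarrow}V .
\]
This map has rank at most $n/2$, and it is non-zero by the choice of $i$. If $s\in U$ vanishes on $x+Z$, it vanishes on the subscheme $x+H=\pi^{-1}(\pi(x))$. This says that $s$ vanishes at $\pi(x)$ as a section of $E$, hence also as a section of the subbundle $E_i$. Therefore $u(s)(x)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $M$ is not slope stable. Among the non-zero subsheaves $F\subseteq M$ with $\mu(F)\geq\mu(M)$, choose one of minimal rank $r$. Then $0<r<n-1$. Moreover, \emph{every non-zero morphism $F\to M$ is injective}. Otherwise its kernel and image would be non-zero subsheaves of $M$ of rank less than $r$. Both would have slope less than $\mu(M)$, and so would their extension $F$.

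Let $N=(\Lambda^rF)^\vee$. By Lemma~\ref{lem:lower} we may apply Lemma~\ref{lem:upper} to $N$; let $\lambda$, $Z$ and $c$ be as there. Since $\mu(F)=-\lambda(A^g)/r$, the inequalities $\mu(F)\geq\mu(M)$ and $r<n-1$ give
\begin{equation}\label{eqn:lambda}
\lambda\leq\frac r{n-1}<\frac{r+1}n<1 .
\end{equation}
So $\lambda n<r+1\leq h^0(X,N)$. As $d\geq2$, Lemma~\ref{lem:upper} yields
\begin{equation}\label{eqn:main}
2^{g-c}<\binom gc\,\lambda^{c-1}.
\end{equation}
For $c=g$ this reads $1<\lambda^{g-1}$, contrary to \eqref{eqn:lambda}. Hence $Z\neq0$.

The Pl\"ucker coordinates of the subspaces $F(x)\subseteq V$, for $x\in X_F$, are given by sections of $N$, and these come from $X/Z$. Thus $F(x)=F(y)\subseteq M(y)$ for all $y\in X_F\cap(x+Z)$. Such points $y$ are dense in $x+Z$, so every section in $F(x)$ vanishes on $x+Z$.

Let $U\subseteq V$ be the span of the spaces $F(x)$ with $x\in X_F$, so that $F\subseteq U\otimes\cO_X$. Take $u\colon U\to V$ as in Lemma~\ref{lem:half}. Then $u(F(x))\subseteq M(x)$ for all $x\in X_F$, and $u(F(x))\neq0$ for some such $x$. So $u$ induces a non-zero morphism
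\[
F\to\ker\big[u(U)\otimes\cO_X\xrightarrow{ev}A\big]\subseteq M,
\]
which must be injective. The kernel in this formula has rank $\dim u(U)-1$, hence $r+1\leq n/2$. Now \eqref{eqn:lambda} gives $\lambda<1/2$, and \eqref{eqn:main} gives
\[
2^{g-1}<\binom gc=\binom{g-1}{c-1}+\binom{g-1}{c}\leq2^{g-1},
\]
a contradiction.
\qed

\end{document}
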